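\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\hocolim}{hocolim}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Homology of Chevalley groups over Laurent polynomials]
{Unstable homology of Chevalley groups over Laurent polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected Chevalley group whose root system is irreducible of rank $r$. Let $A$ be a valuation ring or a semilocal principal ideal domain with infinite residue fields, or the ring of all algebraic integers. We prove that the unstable form of the fundamental theorem of algebraic $K$-theory, which expresses the homology of $G(A[t,t^{-1}])$ in terms of reductive groups over $A$, holds in all degrees $i<2r$. If $A$ is not a field, it fails in degree $2r$. It follows that below degree $2r$ the obstruction to homotopy invariance of $H_i(G(A[t]))$ vanishes once $t$ is inverted.
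\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected Chevalley--Demazure group scheme with a split maximal torus $T$ and an irreducible root system $\Phi$ of rank $r\ge 1$. Let $I=\{0,\ldots,r\}$ be the set of vertices of the extended Dynkin diagram. For a commutative ring $A$ and a proper subset $J\subsetneq I$, the group $G(A[t,t^{-1}])$ has standard parahoric subgroups $P_J^+(A)$ at $t=0$ and $P_J^-(A)$ at $t=\infty$. Their intersection is the group of $A$-points of a split reductive group $L_J$ with Dynkin diagram $J$; see Section~\ref{sec:prelim}. Set
$$
M_G(A)=\hocolim_{J\subsetneq I}BL_J(A).
$$
For example, $M_{\SL_2}(A)$ is the classifying space of $\SL_2(A)*_{T(A)}\SL_2(A)$. In general there is a spectral sequence
$$
E^1_{pq}=\bigoplus_{|J|=r-p}H_q(L_J(A))\Longrightarrow H_{p+q}(M_G(A)).
$$
Homology is taken with integral coefficients unless otherwise indicated. The inclusions of the groups $L_J(A)$ induce a map
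\begin{equation}\label{eq:main}
H_i(M_G(A))\to H_i(G(A[t,t^{-1}])).
\end{equation}

The bijectivity of~\eqref{eq:main} is the unstable counterpart of the fundamental theorem $K_i(A[t,t^{-1}])=K_i(A)\oplus K_{i-1}(A)$ for regular rings. It is also the discrete counterpart of the decomposition of the classifying space of a topological Kac--Moody group~\cite{BK}. Over infinite fields the subject goes back to K.~Knudson~\cite{Kn96,Kn97}. He let $\SL_n(k[t,t^{-1}])$ act on a Bruhat--Tits building and computed the homology of the stabilizers by means of homotopy invariance, $H_*(G(k[t]))=H_*(G(k))$; see also~\cite{So,We14}.

This method breaks down already for discrete valuation rings. If $A$ is a domain but not a field, then $\SL_2(A[t])$ is not generated by elementary matrices~\cite{Chu}, and for groups of rank $2$ homotopy invariance fails for $H_2$~\cite{We12}. Nevertheless, $A[t,t^{-1}]$ is known to behave better than $A[t]$ in low degrees. For a valuation ring $A$, the group $\SL_2(A[t,t^{-1}])$ is generated by elementary matrices~\cite{BM,Chu}. T.~Marquis and B.~M\"uhlherr~\cite{MM} proved that for $r\ge 2$ the ring $A[t,t^{-1}]$ is universal for $\Phi$, that is, its unstable $K_2$ is generated by symbols, apart from some cases with residue field of order at most $3$.

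It is thus natural to ask in which degrees~\eqref{eq:main} is bijective. The finiteness properties of these groups point to the threshold $2r$. Indeed, $G(\mathbb F_q[t,t^{-1}])$ is of type $F_{2r-1}$ but not $F_{2r}$~\cite{Wi}, and $\SL_{r+1}(\ZZ[t,t^{-1}])$ is not of type $FP_{2r}$~\cite{BW},~\cite[Cor.~4.1]{Ga}. However, when $A$ is not a field, all the positive results known to us either concern generators and relations, or are deduced from $K$-theory in the stable range, which lies far below $2r$.

A polynomial over $A$, in any number of variables, is called \emph{primitive} if its coefficients generate the unit ideal. The ring $A$ satisfies the \emph{primitive criterion} if every primitive polynomial takes an invertible value on $A$, cf.~\cite{vdK}. Examples of B\'ezout domains with this property are valuation rings and semilocal principal ideal domains with infinite residue fields, and the ring $\overline{\ZZ}$ of all algebraic integers~\cite{Da}. For all such rings we find the exact range.

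\begin{thm}\label{thm:main}
Let $A$ be a B\'ezout domain satisfying the primitive criterion. Then the map~\eqref{eq:main} is split injective for all $i$, and bijective for $i<2r$.
\end{thm}

\begin{cor}\label{cor:nil}
Let $A$ be as in Theorem~\ref{thm:main}, and let $i<2r$.
\begin{enumerate}
\item The map $H_i(G(A[t,t^{-1}]))\to H_i(G(A((t))))$ is split injective.
\item The map $H_i(G(A[t]))\to H_i(G(A))$ induced by $t\mapsto c$ does not depend on $c\in A$. Its kernel coincides with the kernel of $H_i(G(A[t]))\to H_i(G(A[t,t^{-1}]))$.
\end{enumerate}
\end{cor}

The bound in Theorem~\ref{thm:main} is sharp for every $G$ and every $A$ other than a field.

\begin{thm}\label{thm:sharp}
Let $A$ be as in Theorem~\ref{thm:main}, and assume that $A$ is not a field. Then for $i=2r$ the cokernel of~\eqref{eq:main} has infinite rank.
\end{thm}

Both theorems rest on a geometric statement that does not require the B\'ezout property. Let $X^\pm(A)$ be the $r$-dimensional complex of cosets of the subgroups $P^\pm_J(A)$. Let $Z(A)\subseteq X^+(A)\times X^-(A)$ be the union of all translates, under the diagonal action of $G(A[t,t^{-1}])$, of the product of the two standard chambers.

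\begin{thm}\label{thm:conn}
Let $A$ be any commutative ring satisfying the primitive criterion. Then the pair $\bigl(X^+(A)\times X^-(A),\,Z(A)\bigr)$ is $(2r-1)$-connected.
\end{thm}

Complexes of opposite chambers have been used to obtain finiteness properties and presentations in~\cite{Ab96,MM}. We prove Theorem~\ref{thm:conn} by dilating each factor away from a chamber in general position in the other factor. Over a field, such a dilation follows the rays of increasing metric codistance used in~\cite{BKW,Wi}.

In rank one, Theorem~\ref{thm:conn} answers, for our class of rings, the question of P.~Abramenko~\cite{Ab26} as to when $A[t,t^{-1}]$ is a $GE_2$-ring.

\begin{cor}\label{cor:GE}
Let $A$ be a domain satisfying the primitive criterion. Then $\SL_2(A[t,t^{-1}])$ is generated by elementary matrices if and only if $A$ is a B\'ezout domain.
\end{cor}

Our argument needs general position at all primes of $A$ at once. It therefore covers $\overline{\ZZ}$ but not $\ZZ$, and we do not determine the finiteness length of $G(\ZZ[t,t^{-1}])$.

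\section{Preliminary lemmas}\label{sec:prelim}

For a commutative ring $R$ we write $\cG(R)=G(R[t,t^{-1}])$. Let $V=X_*(T)\otimes\mathbb R$. An affine root is a function $a=\alpha+n$ on $V$, where $\alpha\in\Phi$ and $n\in\ZZ$, and we set $x_a(c)=x_\alpha(ct^n)$. Let $a_i$, $i\in I$, be the simple affine roots, where $a_1,\ldots,a_r$ are the simple roots of $\Phi$. Let $C=\{v\in V: a_i(v)\ge 0\text{ for all }i\}$ be the fundamental alcove. For $v\in C$ put $J(v)=\{i: a_i(v)=0\}$, and let $C_J=\{v\in C: J(v)=J\}$.

The affine Weyl group $W$ is generated by the reflections $s_i$, $i\in I$, and has the length function $\ell$. Put $\dot s_i=x_{a_i}(1)x_{-a_i}(-1)x_{a_i}(1)$, and let $\dot w\in\cG(\ZZ)$ be the product of these elements along a fixed reduced word for $w\in W$. The map $w\mapsto\dot w$ is multiplicative modulo $T(\ZZ)$, and $\dot wx_a(c)\dot w^{-1}=x_{wa}(\pm c)$.

Choose an integer $e\ge 1$ and, for each $J\subsetneq I$, a cocharacter $\lambda_J\in X_*(T)$ such that $\lambda_J/e\in C_J$. Consider the embedding
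$$
\iota_J:\cG(R)\to G(R[u,u^{-1}]),\qquad g(t)\mapsto\lambda_J(u)\,g(u^e)\,\lambda_J(u)^{-1}.
$$
We define $P_J^+(R)$, $P^-_J(R)$ and $L_J(R)$ as the preimages of $G(R[u])$, $G(R[u^{-1}])$ and $G(R)$. Let $U^\pm_J(R)\subseteq P_J^\pm(R)$ be the kernel of the reduction modulo $u^{\pm1}$. These groups do not depend on the choices and have the following standard properties.
\begin{itemize}
\item[(P1)] $P_J^\pm=L_J\ltimes U_J^\pm$. The group $L_J$ is split reductive, with maximal torus $T$ and root subgroups $x_a$, where $a|_{C_J}=0$.
\item[(P2)] If $J\subseteq J'$, then $P^\pm_J\subseteq P^\pm_{J'}$ and $U^\pm_{J'}\subseteq U^\pm_J$.
\item[(P3)] For any $J,J'$, the group $L_J\cap P^\pm_{J'}$ is a parabolic subgroup of $L_J$ with Levi subgroup $L_{J\cap J'}$. Its unipotent radical is $L_J\cap U^\pm_{J'}$, which is the product of the root subgroups $x_a$ with $a|_{C_J}=0$ and $\pm a|_{C_{J'}}>0$.
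\end{itemize}
We recall why this is so over any ring. The image of $\iota_J$ is the group of invariants of an action of $\mu_e$. Hence $L_J$ is identified with the centralizer of $\lambda_J(\mu_e)$ in $G$, whose fibres are connected since $G$ is simply connected. This gives (P1). An element of $G(R[[u]])$ congruent to $1$ modulo $u$ lies in the big cell of $G$. This describes $U_J^+$ in terms of the affine roots positive on $C_J$, and similarly for $U_J^-$, whence (P2) and the independence of the choices. Finally, $L_J\cap P^\pm_{J'}$ is the parabolic subgroup attached to the cocharacter $\pm(\lambda_{J'}-\lambda_J)$.

Write $\cB^\pm=P^\pm_\emptyset$, $\cU^\pm=U^\pm_\emptyset$, and $\Omega(R)=\cU^-(R)T(R)\cU^+(R)$. The three factors of an element of $\Omega(R)$ are unique. The big cell of a loop group is open~\cite{Fa}, in the following sense.
\begin{itemize}
\item[(P4)] For $g\in\cG(R)$, the set of all $\fp\in\Spec R$ such that $g\in\Omega(\kappa(\fp))$ is open. If it is the whole of $\Spec R$, then $g\in\Omega(R)$.
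\end{itemize}

Now we can define the complexes of Theorem~\ref{thm:conn}. The space $X^\pm(R)$ is the quotient of $\cG(R)\times C$ in which $(g,v)$ is identified with $(g',v)$ whenever $g^{-1}g'\in P^\pm_{J(v)}(R)$. Its points are denoted by $[g,v]^\pm$. All spaces, including products, carry the CW topology. We have
$$
Z(R)=\bigcup_{g\in\cG(R)}[g,C]^+\times[g,C]^-.
$$
If $h^{-1}g\in\Omega(R)$, then the cosets $g\cB^+(R)$ and $h\cB^-(R)$ meet. Therefore
\begin{equation}\label{eq:opp}
h^{-1}g\in\Omega(R)\quad\Longrightarrow\quad[g,C]^+\times[h,C]^-\subseteq Z(R).
\end{equation}

For a field $k$, the group $\cG(k)$ is generated by the subgroups $x_{\pm a_i}(k)$ and has a twin $BN$-pair with Borel subgroups $\cB^\pm(k)$; see~\cite{Ab96,AB}. We use the following consequences.
\begin{itemize}
\item[(P5)] The complexes $X^\pm(k)$ are the Bruhat--Tits buildings of $G$ over $k((t^{\pm1}))$. In particular, they are contractible.
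\item[(P6)] The group $\cG(k)$ is the disjoint union of the sets $\Omega_y=\cB^-(k)\dot y\cB^+(k)$, $y\in W$. The set $\Omega_y\dot s_i\cB^+(k)$ equals $\Omega_{ys_i}$ if $\ell(ys_i)<\ell(y)$, and $\Omega_y\cup\Omega_{ys_i}$ otherwise. The symmetric rule holds for $\cB^-(k)\dot s_i\Omega_y$. Also, $\cB^\pm(k)\dot w\cB^\pm(k)$ is the product of the sets $\cB^\pm(k)\dot s_i\cB^\pm(k)$ along any reduced word for $w$.
\end{itemize}
If $g\in\Omega_y$, we call $y$ the \emph{position} of $g$ and $\ell(y)$ the \emph{length} of $g$. They do not change under field extensions. For $g\in\cG(R)$ and $\fp\in\Spec R$, we denote the position and the length of $g$ over $\kappa(\fp)$ by $y_\fp(g)$ and $\ell_\fp(g)$.

Our first lemma is the Iwasawa decomposition. The argument goes back to~\cite[\S8]{St}; compare~\cite[Prop.~3.2]{MM} for Kac--Moody groups and~\cite[Lemmas~2.2 and~2.3]{GS} for isotropic reductive groups.

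\begin{lem}\label{lem:iwasawa}
Let $A$ be a B\'ezout domain with fraction field $K$. Then $\cG(K)=\cG(A)\cB^\pm(K)$ and $X^\pm(A)=X^\pm(K)$. In particular, $X^\pm(A)$ is contractible.
\end{lem}
\begin{proof}
The group $\SL_2(A)$ is transitive on $\mathbb P^1(K)$, so $P^\pm_{\{i\}}(K)=L_{\{i\}}(A)\cB^\pm(K)$ for every $i\in I$. Hence the set $\cG(A)\cB^\pm(K)$ is stable under right multiplication by the groups $P^\pm_{\{i\}}(K)$. These groups generate $\cG(K)$, which proves the first claim. The second one follows, since $P_J^\pm(A)=\cG(A)\cap P^\pm_J(K)$ by definition.
\end{proof}

\begin{lem}\label{lem:semicont}
Let $g\in\cG(R)$ and $n\ge 0$. Then the set $\{\fp:\ell_\fp(g)\le n\}$ is open in $\Spec R$. Consequently, $\ell_\fp(g)$ is a bounded function of $\fp$.
\end{lem}
\begin{proof}
Over a field, (P6) shows that $\Omega_y\dot y^{-1}\subseteq\Omega_1$, and that all elements of $\Omega_1\dot y$ have length at most $\ell(y)$. So $\ell_\fp(g)\le n$ if and only if $g\dot y^{-1}\in\Omega(\kappa(\fp))$ for some $y$ with $\ell(y)\le n$. This condition is open by (P4). Boundedness follows from the quasi-compactness of $\Spec R$.
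\end{proof}

\begin{lem}\label{lem:field}
Let $k$ be a field, let $y,w,w'\in W$, and let $\Sigma=(\dot w')^{-1}\Omega_y\dot w\subseteq\cG(k)$.
\begin{enumerate}
\item If $\max(\ell(w),\ell(w'))\ge|\Phi|\cdot\ell(y)$, then $\Sigma$ contains an element of length $0$.
\item Assume that $\ell(s_iy)=\ell(ys_i)<\ell(y)$, and that $w$ or $w'$ has a reduced word beginning with $s_i$. Then $\Sigma$ contains an element of length less than $\ell(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Start with $z=y$. Read a reduced word for $w$ from left to right, and at each letter $s$ replace $z$ by the shorter of $z$ and $zs$. Do the same with a reduced word for $w'$, replacing $z$ by the shorter of $z$ and $sz$. The two words may be treated in either order. By (P6), the final element $z$ satisfies $\Omega_z\subseteq\cB^-(k)\Sigma\cB^+(k)$, so $\Sigma$ meets $\Omega_z$.

The length of $z$ never increases. In case (2) we can arrange that it drops at the first step. For (1), note that a reduced word omitting some letter represents an element of the Weyl group of some $L_J$, so its length is at most $|\Phi|/2$. Thus any $|\Phi|$ consecutive letters of a reduced word include all the $s_i$. If $z\ne1$, its length drops at least once while these letters are read. Hence $z=1$ at the end.
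\end{proof}

Let $g,h,p,q\in\cG(R)$, and assume that
\begin{equation}\label{eq:pq}
p^{-1}g\in\Omega(R),\qquad h^{-1}q\in\Omega(R).
\end{equation}
Then there are unique elements
$$
g^+\in p\,\cU^-(R)\cap g\cB^+(R),\qquad h^-\in q\,\cU^+(R)\cap h\cB^-(R),
$$
and their formation commutes with base change.

By a \emph{condition} over a ring $A$ we mean a tuple $(g,h,w,w',n)$, where $g,h\in\cG(A)$, $w,w'\in W$ and $n\ge0$. Let $k$ be a field which is an $A$-algebra. A pair $(p,q)\in\cG(k)^2$ \emph{satisfies} this condition if~\eqref{eq:pq} holds over $k$ and the element $(h^-\dot w')^{-1}g^+\dot w$ has length at most $n$. A condition is \emph{solvable at} $\fp\in\Spec A$ if it is satisfied by some pair over $\kappa(\fp)$.

If $p\in g\cB^+(k)$ and $q\in h\cB^-(k)$, then $g^+=p$ and $h^-=q$. Thus $(h^-)^{-1}g^+$ can be any element of $\cB^-(k)h^{-1}g\cB^+(k)$, and solvability can be checked by Lemma~\ref{lem:field} with $y=y_\fp(h^{-1}g)$. In particular,
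\begin{equation}\label{eq:solvable}
\begin{gathered}
(g,h,w,w',0)\text{ is solvable at }\fp\text{ whenever}\\
\max(\ell(w),\ell(w'))\ge|\Phi|\cdot\ell_\fp(h^{-1}g).
\end{gathered}
\end{equation}

\begin{lem}\label{lem:generic}
Let $A$ satisfy the primitive criterion. Given finitely many conditions that are solvable at every prime of $A$, there is a pair $(p,q)\in\cG(A)^2$ that satisfies all of them at every prime.

If $A$ is a B\'ezout domain, we may moreover require $(p,q)$ to satisfy finitely many further conditions, each at one prescribed prime at which it is solvable.
\end{lem}
\begin{proof}
Let $b_1,b_2,\ldots$ be a sequence running periodically through the affine roots $\pm a_i$. Put $\omega_N(c)=x_{b_1}(c_1)\cdots x_{b_N}(c_N)$. For every field $k$, the sets $\omega_N(k^N)$ increase with $N$ and exhaust $\cG(k)$.

For a given condition, let $O_N\subseteq\mathbb A^{2N}_A$ be the set of points $(c,c')$ at which $(\omega_N(c),\omega_N(c'))$ satisfies it. This set is open. Indeed, \eqref{eq:pq} defines an open set by (P4). On each affine open subset of the latter, the elements $g^+$ and $h^-$ are defined, and Lemma~\ref{lem:semicont} applies.

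Suppose that the condition is solvable at every prime. The images of the sets $O_N$ in $\Spec A$ are open, increase with $N$, and cover $\Spec A$. So $O_N\to\Spec A$ is surjective for all large $N$. Then there are finitely many polynomials $f_j\in A[c,c']$ such that $D(f_j)\subseteq O_N$ and the coefficients of all the $f_j$ together generate $A$. With new variables $z_j$, the polynomial $\sum z_jf_j$ is primitive. Wherever it takes an invertible value, we have $(c,c')\in O_N(A)$.

Now let $A$ be a B\'ezout domain, and suppose that the condition is solvable at a prescribed prime $\fp$. For large $N$ there is $f\in A[c,c']$, non-zero modulo $\fp$, with $D(f)\subseteq O_N$. Write $f=df_0$ with $d\in A$ and $f_0$ primitive. Then $d\notin\fp$. So wherever $f_0$ takes an invertible value, the condition is satisfied at $\fp$.

Take one large $N$ for all the conditions. The product of the primitive polynomials just constructed is primitive, and therefore takes an invertible value.
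\end{proof}

If $(p,q)\in\cG(A)^2$ satisfies $(g,h,w,w',0)$ at every prime, then by (P4) the elements $g^+$, $h^-$ are defined over $A$. Applying (P4) once more, together with~\eqref{eq:opp}, we obtain
\begin{equation}\label{eq:inZ}
[g^+\dot w,C]^+\times[h^-\dot w',C]^-\subseteq Z(A).
\end{equation}

Define $\phi^\pm:V\to X^\pm(A)$ by $\phi^\pm(wv)=[\dot w,v]^\pm$ for $w\in W$, $v\in C$. These maps are well defined and continuous, since the stabilizer of $v$ in $W$ is generated by the $s_j$ with $j\in J(v)$. Conjugation by $\dot w$ shows that $x_a(A)$ fixes $\phi^\pm(v)$ for every $v\in V$ such that $\pm a(v)\ge0$. Fix an interior point $o$ of $C$, and put $\delta_\tau(v)=o+\tau(v-o)$.

\begin{lem}\label{lem:dilation}
Let $p\in\cG(A)$, and let $X^\pm_p\subseteq X^\pm(A)$ be the union of the chambers $[g,C]^\pm$ with $g\in p\,\cU^\mp(A)$. Then the formula
$$
\theta^\pm_\tau([g,v]^\pm)=g\,\phi^\pm(\delta_\tau(v)),\qquad g\in p\,\cU^\mp(A),\ v\in C,\ \tau\ge1,
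$$
defines a continuous family of maps $X^\pm_p\to X^\pm(A)$, and $\theta^\pm_1$ is the inclusion.
\end{lem}
\begin{proof}
We take the upper signs, the other case being symmetric. The formula is continuous on each chamber, so we need only check that it is well defined. Suppose that $[g,v]^+=[g',v]^+$ with $g,g'\in p\,\cU^-(A)$, and put $J=J(v)$. Since $\cU^-\subseteq P_J^-$, we have
$$
g^{-1}g'\in\cU^-(A)\cap P^+_J(A)=\cU^-(A)\cap L_J(A).
$$
By (P3), this element is a product of root elements $x_a(c)$ with $a(v)=0$ and $a(o)<0$. For such a root, $a(\delta_\tau(v))=(1-\tau)a(o)\ge0$. Hence $g^{-1}g'$ fixes $\phi^+(\delta_\tau(v))$.
\end{proof}

The next lemma is a variant of a result of Yu.~Nesterenko and A.~Suslin~\cite{NS}. The element $\sigma$ in its proof is the one used in~\cite{Sch}.

\begin{lem}\label{lem:unipotent}
Let $A$ satisfy the primitive criterion. Let $L\ltimes N$ be a group, and let $\lambda$ be a homomorphism from $A^\times$ to the centre of $L$. Assume that $N$ has a finite $\lambda$-stable central series $N=N_1\supseteq N_2\supseteq\ldots$ such that each $N_d/N_{d+1}$ is an $A$-module on which $\lambda(c)$ acts as multiplication by $c^d$. Then $H_*(L)\to H_*(L\ltimes N)$ is an isomorphism.
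\end{lem}
\begin{proof}
It is enough to prove that $H_*(L,H_q(N,F))=0$ for every prime field $F$ and every $q>0$. Put $M=\bigoplus_d N_d/N_{d+1}$. By the spectral sequences of the successive central extensions, $H_q(N,F)$ has a finite $A^\times$-stable filtration whose factors are subquotients of $H_q(M,F)$.

Recall that a map of abelian groups is polynomial if all its finite differences of some order vanish, and that a composite of polynomial maps is polynomial. For $c\in A$, let $\mu(c)$ be the endomorphism of $M$ acting as $c^d$ on $N_d/N_{d+1}$. The map $\mu$ is polynomial. The map $f\mapsto H_q(f,F)$ on endomorphisms of $M$ is polynomial too, since by the K\"unneth formula the cross-effects of $H_q(-,F)$ of order greater than $q$ vanish. Therefore $c\mapsto H_q(\mu(c),F)$ is polynomial, say of degree less than $n$. It vanishes at $c=0$.

By the primitive criterion there are $c_1,\ldots,c_n\in A$ such that the sum $c_S=\sum_{j\in S}c_j$ is invertible for each non-empty $S\subseteq\{1,\ldots,n\}$. Then the central element
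$$
\sigma=\sum_{S\ne\emptyset}(-1)^{|S|+1}\lambda(c_S)\in\ZZ[L]
$$
annihilates $H_q(M,F)$, and so acts nilpotently on $H_q(N,F)$. On the other hand, its augmentation is $1$, so it induces the identity on $H_*(L,H_q(N,F))$. Hence this group is zero.
\end{proof}

\begin{cor}\label{cor:stab}
Let $A$ satisfy the primitive criterion, and put $Q_{J,J'}=P^+_J(A)\cap P^-_{J'}(A)$. Then $Q_{J,J'}\subseteq L_J(A)L_{J'}(A)$, and the inclusion $L_{J\cap J'}(A)\subseteq Q_{J,J'}$ induces an isomorphism in homology.
\end{cor}
\begin{proof}
Let $g\in Q_{J,J'}$, and write $g=lg'$ with $l\in L_J(A)$, $g'\in U^+_J(A)$. Consider the element
$$
g_z=\lambda_J(z)\,g(z^et)\,\lambda_J(z)^{-1}\in P^-_{J'}(A[z,z^{-1}]).
$$
Since $\iota_J(g_z)(u)=\iota_J(g)(zu)$, it lies in $\cG(A[z])$, and its value at $z=0$ is $l$. Hence $g_z\in P^-_{J'}(A[z])$ and $l\in P^-_{J'}(A)$. Then $g'\in P^-_{J'}(A)$ as well. As $U^+_J\subseteq\cU^+\subseteq P^+_{J'}$, we get $g'\in L_{J'}(A)$. This proves the first claim.

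By (P3) we now have $Q_{J,J'}=L_{J\cap J'}(A)\ltimes N^-N^+$, where
$$
N^-=L_J(A)\cap U^-_{J'}(A),\qquad N^+=L_{J'}(A)\cap U^+_J(A).
$$
These two groups are the intersections of $Q_{J,J'}$ with $U^-_{J'}(A)$ and $U^+_J(A)$. They are therefore normal in $Q_{J,J'}$ and intersect trivially, so they commute. The cocharacter $\lambda=\lambda_J-\lambda_{J'}$ is central in $L_{J\cap J'}$, and by (P3) it has positive weights on all the root subgroups of $N^-$ and $N^+$. Filter $N^-\times N^+$ by these weights. By the Chevalley commutator formula, the filtration satisfies the assumptions of Lemma~\ref{lem:unipotent}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

From now on we write $\Gamma=\cG(A)$, $X=X^+(A)\times X^-(A)$ and $Z=Z(A)$.

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
Let $f:(D^n,S^{n-1})\to(X,Z)$ be a map with $0\le n\le 2r-1$. We must deform $f$, through maps of pairs, to a map into $Z$. By cellular approximation we may assume that its image lies in the $(2r-1)$-skeleton of $X$. By compactness there is a finite set $E\subseteq\Gamma$ such that
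$$
f(D^n)\subseteq\bigcup_{g,h\in E}[g,C]^+\times[h,C]^-,\qquad
f(S^{n-1})\subseteq\bigcup_{g\in E}[g,C]^+\times[g,C]^-.
$$
By Lemma~\ref{lem:semicont} there is an integer $m$ such that $m\ge|\Phi|\cdot\ell_\fp(h^{-1}g)$ for all $g,h\in E$ and all $\fp$. The union of the alcoves $wC$ with $\ell(w)<m$ is bounded. Choose $\tau_0\ge1$ so large that $\delta_{\tau_0}(\partial C)$ misses this union. Let $F\subseteq W$ be a finite set such that the alcoves $wC$, $w\in F$, cover $\delta_{\tau_0}(C)$. They also cover $\delta_\tau(C)$ for $1\le\tau\le\tau_0$.

Consider all the conditions $(g,h,w,w',0)$ with $g,h\in E$ and $w,w'\in F$ such that
\begin{equation}\label{eq:cases}
g=h\qquad\text{or}\qquad\max(\ell(w),\ell(w'))\ge m.
\end{equation}
They are solvable at every prime by~\eqref{eq:solvable}. Let $(p,q)\in\Gamma^2$ be a pair provided by Lemma~\ref{lem:generic}. Then $g^+$ and $h^-$ are defined for all $g,h\in E$, and~\eqref{eq:inZ} holds in each of the cases~\eqref{eq:cases}.

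We have $[g,v]^+=[g^+,v]^+$ and $[h,v']^-=[h^-,v']^-$, so $f(D^n)\subseteq X^+_p\times X^-_q$. Applying Lemma~\ref{lem:dilation} to $X^+_p$ and to $X^-_q$, we obtain a homotopy
$$
f_\tau=(\theta^+_\tau\times\theta^-_\tau)\circ f,\qquad 1\le\tau\le\tau_0,
$$
with $f_1=f$. Let $f(x)=([g,v]^+,[h,v']^-)$ with $g,h\in E$. Choose $w,w'\in F$ such that $\delta_\tau(v)\in wC$ and $\delta_\tau(v')\in w'C$. Then
$$
f_\tau(x)\in[g^+\dot w,C]^+\times[h^-\dot w',C]^-.
$$
If $x\in S^{n-1}$, we can take $g=h$, and so $f_\tau(x)\in Z$ for all $\tau$. For an arbitrary $x$, at least one of the points $v,v'$ lies in $\partial C$, because $f(x)$ belongs to the $(2r-1)$-skeleton. For $\tau=\tau_0$ this forces $\max(\ell(w),\ell(w'))\ge m$. Hence $f_{\tau_0}(D^n)\subseteq Z$.
\end{proof}

For a $\Gamma$-complex $Y$, let $Y_{h\Gamma}=E\Gamma\times_\Gamma Y$. The group $\Gamma$ acts on $X^+(A)$ and on $Z$ with strict fundamental domains $C$ and $C\times C$. Hence there are homotopy equivalences over $B\Gamma$
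\begin{equation}\label{eq:borel}
X^+(A)_{h\Gamma}\simeq\hocolim_{J}BP^+_J(A),\qquad Z_{h\Gamma}\simeq\hocolim_{(J,J')}BQ_{J,J'},
\end{equation}
where pairs $(J,J')$ are ordered by inclusion in each component.

\begin{lem}\label{lem:retraction}
Let $A$ be as in Theorem~\ref{thm:main}. Then~\eqref{eq:main} has a left inverse $\rho:H_*(\Gamma)\to H_*(M_G(A))$ with the following properties.
\begin{enumerate}
\item The map $\rho$ factors through $H_*(G(A((t))))$.
\item For every $J$, the composite of $H_*(P^+_J(A))\to H_*(\Gamma)$ with $\rho$ is induced by the projection $P_J^+(A)\to L_J(A)$ and the canonical map $BL_J(A)\to M_G(A)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $K$ be the fraction field of $A$. The group $\hat\Gamma=G(A((t)))\subseteq G(K((t)))$ acts on the contractible complex $X^+(A)=X^+(K)$, see Lemma~\ref{lem:iwasawa}. It preserves types and contains $\Gamma$, so $C$ is again a strict fundamental domain. The stabilizer $\hat P_J$ of $C_J$ is the preimage of $G(A[[u]])$ under the evident extension of $\iota_J$. Let $\hat U_J\subseteq\hat P_J$ be the kernel of the reduction modulo $u$. As in (P1) and (P2), we have $\hat P_J=L_J(A)\ltimes\hat U_J$, and $\hat U_{J'}\subseteq\hat U_J$ for $J\subseteq J'$. In the latter case
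$$
\hat P_J/\hat U_{J'}\cong L_{J'}(A)\cap P^+_J(A)=Q_{J,J'}.
$$

Let $\mathcal T$ be the set of pairs $J\subseteq J'\subsetneq I$, ordered as follows: $(J,J')\le(J_1,J_1')$ if $J\subseteq J_1\subseteq J_1'\subseteq J'$. The map $(J,J')\mapsto J$ is homotopy cofinal. Indeed, for each $J_0$, the poset of pairs with $J\supseteq J_0$ is contracted by $(J,J')\ge(J_0,J')\le(J_0,J_0)$. So homotopy colimits over $J$ can be computed over $\mathcal T$.

Over $\mathcal T$ we have morphisms of diagrams of groups
$$
L_J(A)\to P^+_J(A)\to\hat P_J\to\hat P_J/\hat U_{J'}.
$$
On homotopy colimits of classifying spaces they give maps
$$
M_G(A)\to B\Gamma\to B\hat\Gamma\to\hocolim_{\mathcal T}B(\hat P_J/\hat U_{J'}).
$$
By Corollary~\ref{cor:stab}, the composite is a homology isomorphism. Composing its inverse with the last two maps, we obtain $\rho$ and property (1). Property (2) is seen at the object $(J,J)$ of $\mathcal T$.
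\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split injectivity is given by Lemma~\ref{lem:retraction}. By~\eqref{eq:borel}, the map $M_G(A)\to B\Gamma$ factors as
\begin{equation}\label{eq:factor}
M_G(A)\to\hocolim_{(J,J')}BL_{J\cap J'}(A)\to Z_{h\Gamma}\to X_{h\Gamma}\to B\Gamma.
\end{equation}
The first map comes from the diagonal $J\mapsto(J,J)$. It is a homotopy equivalence, because the inequalities $(J\cap J',J\cap J')\le(J,J')$ define a deformation retraction onto its image. The second map is a homology isomorphism by Corollary~\ref{cor:stab}. The third one is $(2r-1)$-connected by Theorem~\ref{thm:conn}. The last one is a homotopy equivalence by Lemma~\ref{lem:iwasawa}. Hence~\eqref{eq:main} is surjective for $i\le2r-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By~\eqref{eq:factor}, the map~\eqref{eq:main} is identified with $H_i(Z_{h\Gamma})\to H_i(X_{h\Gamma})$. It is injective in all degrees, so its cokernel in degree $2r$ is $H_{2r}(X_{h\Gamma},Z_{h\Gamma})$. By Theorem~\ref{thm:conn} we have $H_i(X,Z)=0$ for $i<2r$. Therefore the cokernel is the group of coinvariants $H_{2r}(X,Z)_\Gamma$. Since $\dim X=2r$, the group $H_{2r}(X,Z)$ consists of the relative cellular cycles. We orient the top cells of $X$ by means of $C\times C$; these orientations are $\Gamma$-invariant.

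Fix a maximal ideal $\fm\ne0$ of $A$, and let $W_0=\langle s_1,\ldots,s_r\rangle$. Let $y\neq1$ be the shortest element of a double coset of $W_0$ in $W$. There are infinitely many such $y$. Let $z=w_1yw_2$, with $w_1,w_2\in W_0$, be a longest element of the same double coset. Then
\begin{equation}\label{eq:descents}
\ell(s_0y)=\ell(ys_0)<\ell(y),\qquad \ell(s_iz)=\ell(zs_i)<\ell(z)\quad\text{for }i\ne0.
\end{equation}
Define a cochain $c_y$ on the top cells of $X$ by
$$
c_y([g,C]^+\times[h,C]^-)=
\begin{cases}
1,&\text{if }y_{(0)}(h^{-1}g)=y\text{ and }y_\fm(h^{-1}g)=z,\\
0,&\text{otherwise.}
\end{cases}
$$
It is $\Gamma$-invariant and vanishes on $Z$. Different $c_y$ have disjoint supports, so together they define a homomorphism $H_{2r}(X,Z)_\Gamma\to\bigoplus_y\ZZ$. To prove that its image has infinite rank, it suffices to find, for each $y$, a relative cycle $\zeta$ with $c_y(\zeta)=1$.

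First we find $g\in\Gamma$ with $y_{(0)}(g)=y$ and $y_\fm(g)=z$. The elements $\dot w_1,\dot w_2$ are products of root elements $x_{\pm a_i}(\pm1)$ with $i\neq0$. In the product $\dot w_1\dot y\dot w_2$, multiply the arguments of these root elements by a variable $\varepsilon$, leaving $\dot y$ unchanged. We get $g(\varepsilon)\in\cG(\ZZ[\varepsilon])$ with $g(0)=\dot y$ and $g(1)=\dot w_1\dot y\dot w_2$. Let $K$ be the fraction field of $A$. By (P6), the position of $g(\varepsilon)$ lies in $W_0yW_0$ for every $\varepsilon\in K$. By Lemma~\ref{lem:semicont} and the minimality of $y$, it equals $y$ for all but finitely many $\varepsilon\in K$. The set $1+\fm$ is infinite, so we can take $g=g(\varepsilon)$ for a suitable $\varepsilon\in1+\fm$.

Put $h=1$, choose an integer $m$ with $m\ge|\Phi|\cdot\ell_\fp(g)$ for all $\fp$, and let $F=\{w\in W:\ell(w)\le m\}$. For $w,w'\in F$ we impose the following conditions.
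\begin{itemize}
\item[(a)] If $\max(\ell(w),\ell(w'))=m$, we impose $(g,h,w,w',0)$ at every prime.
\item[(b)] If $(w,w')\ne(1,1)$, let $s_i$ be the first letter of a reduced word for $w$ or $w'$. If $i=0$, we impose $(g,h,w,w',\ell(y)-1)$ at the prime $(0)$. If $i\ne0$, we impose $(g,h,w,w',\ell(z)-1)$ at the prime $\fm$.
\end{itemize}
The conditions (a) are solvable by~\eqref{eq:solvable}. The conditions (b) are solvable by~\eqref{eq:descents} and Lemma~\ref{lem:field}(2). Choose $(p,q)$ by Lemma~\ref{lem:generic}, and consider the chains
$$
\zeta^+=\sum_{w\in F}(-1)^{\ell(w)}[g^+\dot w,C]^+,\qquad
\zeta^-=\sum_{w'\in F}(-1)^{\ell(w')}[h^-\dot w',C]^-.
$$
If both $w$ and $ws_i$ lie in $F$, the common face of the corresponding chambers cancels in $\partial\zeta^\pm$. Thus $\partial\zeta^\pm$ is supported on faces of chambers indexed by elements of length $m$. By (a) and~\eqref{eq:inZ}, the boundary of $\zeta=\zeta^+\times\zeta^-$ lies in $Z$. By (b), the cochain $c_y$ vanishes on each term of $\zeta$ with $(w,w')\ne(1,1)$. The remaining term is $[g,C]^+\times[1,C]^-$, so $c_y(\zeta)=1$.
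\end{proof}

\section{Proof of Corollaries~\ref{cor:nil} and~\ref{cor:GE}}

\begin{proof}[Proof of Corollary~\ref{cor:nil}]
For $i<2r$, the map $\rho$ of Lemma~\ref{lem:retraction} is the inverse of~\eqref{eq:main} by Theorem~\ref{thm:main}. It factors through $H_i(G(A((t))))$, which proves (1).

For $J=\{1,\ldots,r\}$ we have $P^+_J(A)=G(A[t])$ and $L_J(A)=G(A)$, and the projection $P^+_J(A)\to L_J(A)$ is the evaluation at $t=0$. Let $e_c:H_i(G(A[t]))\to H_i(G(A))$ be induced by $t\mapsto c$, and let $j:H_i(G(A))\to H_i(\Gamma)$ be induced by the inclusion. By Lemma~\ref{lem:retraction}(2), the map $H_i(G(A[t]))\to H_i(\Gamma)$ equals $j\circ e_0$. Evaluation at $t=1$ is defined on $\Gamma$ and gives a left inverse of $j$. Hence $j\circ e_0$ has the same kernel as $e_0$, and $e_1=e_0$. Precomposing the last equality with the substitution $t\mapsto ct$, we get $e_c=e_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:GE}]
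The B\'ezout property is necessary for every domain $A$ by~\cite{Chu}; see also~\cite[Cor.~3.14]{Ab26}. Conversely, let $A$ be a B\'ezout domain and $G=\SL_2$. By Theorem~\ref{thm:conn} and Lemma~\ref{lem:iwasawa}, the complex $Z$ is connected. Therefore $\Gamma$ is generated by the stabilizers $Q_{J,J'}$ of the faces of the strict fundamental domain $C\times C$. By Corollary~\ref{cor:stab}, it is generated by $L_{\{1\}}(A)=\SL_2(A)$ and by $L_{\{0\}}(A)$, which is the conjugate of $\SL_2(A)$ by $\mathrm{diag}(1,t)$. The primitive criterion for linear polynomials shows that $A$ has stable rank one. Hence $\SL_2(A)$ is generated by elementary matrices, and so is $\Gamma$.
\end{proof}

\end{document}
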